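\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cent}{\operatorname{cent}}
\newcommand{\Hom}{\operatorname{Hom}}
\title{Exact bounds for the index of the centre\\from abelian covers and centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By a theorem of Baer, a group that is a union of $n$ abelian subgroups
has centre of finite index. We determine the largest possible index
for every sufficiently large $n$. It is an explicit power of two,
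equal to
\[
 2^{\lfloor(\ell+1)^2/4\rfloor}\qquad(n=2^\ell).
\]
For groups with at most $n$ element centralizers, we show that the
largest index is $n^{2\sqrt{\log_2n}-O(1)}$, where the previous upper
bound had exponent about $\log_2n$. We also find this maximum exactly
for a set of $n$ of logarithmic density one. The proofs use a
centralizer descent from an abelian subgroup of largest order, followed
by a weighted count over its cosets.
\end{abstract}

\section{Introduction}\label{sec:introduction}

For a group $G$, let $a(G)$ be the least number of abelian subgroups
with union $G$, and let $\cent(G)$ be the number of distinct
centralizers $C_G(x)$, $x\in G$. The centres of these centralizers
cover $G$, so
\[
 a(G)\le\cent(G)\le[G:Z(G)].
\]
Baer proved that the last quantity is finite whenever the first is;
see \cite{Neumann1954} and \cite[Theorem~1.2]{Tomkinson1987}. The
quantitative problem is to find the extremal functions
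\[
 b(n)=\sup_{a(G)\le n}[G:Z(G)],\qquad
 c(n)=\sup_{\cent(G)\le n}[G:Z(G)],
\]
where infinite groups are allowed. Throughout, logarithms are to base
two and $L=\log n$.

Abelian covers were studied by Faber, Laver and McKenzie
\cite{FLM1978}. Tomkinson \cite[Theorem~4.2]{Tomkinson1987} proved
\[
 b(n)\le\max\bigl\{(n-1)^2,\ 2(n-2)^{\log(n-2)}\bigr\},
\]
and showed that $b(n)\le(n-1)^2$ for $3\le n\le10$. For the order of
magnitude $b(n)=n^{\Theta(\log n)}$, see also Podoski and Szegedy
\cite{PodoskiSzegedy2002}. The study of $G/Z(G)$ in terms of
$\cent(G)$ began with Belcastro and Sherman
\cite{BelcastroSherman1994}. To our knowledge the best general bound is
Baishya's $c(n)\le2(n-4)^{\log(n-4)}$ for $n>12$ \cite{Baishya2021},
which is deduced from Tomkinson's theorem. The corresponding problem
for the maximum size of a pairwise noncommuting set has an exponential
answer, found by Pyber \cite{Pyber1987} and recently made exact by
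Lecomte \cite{LecomteIndex}.

We determine $b(n)$ for all large $n$, and show that $\log c(n)$ has
order $L^{3/2}$ rather than $L^2$. Both answers come from one family of
groups. A \emph{profile} of length $k\ge2$ is a sequence of integers
$\w=(w_1,\ldots,w_k)$ with $0\le w_1\le\cdots\le w_k$. Put
\[
 |\w|=\sum_{i=1}^k(w_i+1),\qquad
 \sigma(\w)=\sum_{i=1}^k2^{\,i-1+w_i},
\]
and let $\eps(\w)$ be $1$ if $w_i\ge i$ for every $i$, and $0$
otherwise.

\begin{theorem}[Abelian covers]\label{thm:covers}
For every sufficiently large integer $n$,
\begin{equation}\label{eq:main}
 b(n)=2^{F(n)},\qquad
 F(n)=\max\bigl\{|\w|:\ \sigma(\w)+\eps(\w)\le n\bigr\}.
\end{equation}
Every group attaining this bound has an abelian normal subgroup whose
quotient is an elementary abelian $2$-group. Moreover
$F(2^\ell)=\lfloor(\ell+1)^2/4\rfloor$ for $\ell\ge2$, and
$b(n)\le4\cdot2^{(L+1)^2/4}$ for all $n\ge2^{10}$.
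\end{theorem}

In particular $b(n)=n^{\frac14\log n+O(1)}$. For the second result,
let $g_m$ be the number of subspaces of $\F_2^m$.

\begin{theorem}[Centralizers]\label{thm:centralizers}
As $n\to\infty$,
\begin{equation}\label{eq:growth}
 n^{2\sqrt{\log n}-5-o(1)}\le c(n)\le n^{2\sqrt{\log n}-4+o(1)},
\end{equation}
and neither constant $5$ nor $4$ can be improved. If $m$ is a
sufficiently large integer and
\begin{equation}\label{eq:range}
 m\,2^{m^2/4}\le n\le2^{(m+1)^2/4-2},
\end{equation}
then
\begin{equation}\label{eq:cent-exact}
 \log c(n)=\max\bigl\{|\w|:\ \w\text{ has length }m,\
 \sigma(\w)+g_m\le n\bigr\}.
\end{equation}
\end{theorem}

On the scale of $L$, the ranges \eqref{eq:range} have length about
$m/2$ and are separated by gaps of length $O(\log m)$. Their union
therefore has logarithmic density one. In the gaps we have
\eqref{eq:growth} but do not prove an exact formula.

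Section~\ref{sec:model} constructs the extremal groups and proves the
basic index bound. Section~\ref{sec:binary} shows that a group close to
this bound is governed by a profile. In Section~\ref{sec:centralizers}
we run the descent along random elements, which limits its length to
about $2\sqrt L$ when there are only $n$ centralizers. The theorems are
deduced in Section~\ref{sec:completion}.

\section{The flag model and the index bound}\label{sec:model}

A group whose centre has finite index is isoclinic to a finite group
\cite{Hall1940}; see also \cite[Theorem~1.1]{Zarrin2014}. An isoclinism
identifies the central quotients and preserves the commutation of lifts.
It therefore matches the element centralizers of the two groups, and
their abelian subgroups containing the centre. By Baer's theorem it is
enough to prove our results for finite groups, and all groups below are
finite.

\subsection{Groups attached to a profile}

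Our examples are generalized Heisenberg groups in which the linear maps
preserve a pair of flags. An extra central coordinate prevents
independent vectors from commuting.

\begin{lemma}[The flag model]\label{lem:model}
For each profile $\w$ of length $k$ there is a $2$-group $P$ with
\[
 [P:Z(P)]=2^{|\w|},\qquad a(P)\le\sigma(\w)+\eps(\w),\qquad
 \cent(P)\le\sigma(\w)+g_k.
\]
\end{lemma}
\begin{proof}
Take $\F_2$-spaces $0=U_0<U_1<\cdots<U_k=U$ and
$Y_1\le\cdots\le Y_k=Y$ with $\dim U_i=i$ and $\dim Y_i=w_i$. The space
\[
 M=\{\phi\in\Hom(U,Y):\ \phi(U_i)\le Y_i\text{ for all }i\}
\]
has dimension $\sum w_i$. On $P=U\times M\times Y\times(U\otimes U)$
define
\[
 (u,\phi,y,t)(u',\phi',y',t')
 =(u+u',\ \phi+\phi',\ y+y'+\phi(u'),\ t+t'+u\otimes u').
\]
The correction terms are bilinear, so this is a group law. The two
displayed elements commute precisely when $u,u'$ are linearly dependent
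and $\phi(u')=\phi'(u)$. As $k\ge2$, the centre is given by $u=0$,
$\phi=0$, and has index $2^{|\w|}$. We omit the central coordinates
from now on.

For $u\ne0$, the centralizer of $(u,\phi)$ is
\[
 \{(0,\phi'):\phi'(u)=0\}\cup\{(u,\phi'):\phi'(u)=\phi(u)\}.
\]
It is abelian and depends only on $(u,\phi(u))$. If
$u\in U_i\setminus U_{i-1}$ then $\phi(u)\in Y_i$, so there are at most
$\sigma(\w)$ such centralizers. They cover every element except the
$(0,\phi)$ with $\phi$ injective. An injective $\phi\in M$ can exist
only when $\eps(\w)=1$, and then the abelian subgroup $u=0$ completes
the cover. Finally, the centralizer of $(0,\phi)$ depends only on
$\ker\phi$, which accounts for at most $g_k$ further centralizers.
\end{proof}

We have $\prod_{i\ge1}(1-2^{-i})^{-1}<3.5$, so $\F_2^k$ has fewer than
$3.5\cdot2^{j(k-j)}$ subspaces of dimension $j$. Since
$\sum_{j\in\mathbb Z}2^{-(j-k/2)^2}<2.2$ for both parities of $k$,
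\begin{equation}\label{eq:galois}
 g_k<8\cdot2^{k^2/4}.
\end{equation}

The term $\log k$ in the next estimate will absorb the absolute
constants lost in the upper bounds.

\begin{lemma}[Choosing a profile]\label{lem:profile}
For an integer $k\ge2$ and a real $x\ge2^k$, some profile of length $k$
satisfies
\[
 \sigma(\w)<x,\qquad |\w|\ge k(\log x-k)+\log k-2.
\]
\end{lemma}
\begin{proof}
Write $x=2^{\ell+1}(1-\theta)$ with $\ell=\lfloor\log x\rfloor$ and
$0<\theta\le1/2$. Let $d\in\{0,\ldots,k\}$ be largest with
$\theta\le2^{-d-1}$. Take the last $d$ entries of $\w$ equal to
$\ell-k+1$ and the others equal to $\ell-k$. Then
$\sigma(\w)<2^{\ell+1}-2^{\ell-d}\le x$ and
\[
 |\w|=k(\ell+1-k)+d\ge k(\log x-k)+k\theta+d.
\]
If $d=k$ we are done. Otherwise $\theta>2^{-d-2}$, and
$k\theta\ge\log(k\theta)>\log k-d-2$.
\end{proof}

\subsection{Centralizer descent}

\paragraph{Conventions.}
Until the end of Section~\ref{sec:centralizers}, $G$ is a finite group
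with $a(G)\le n$, and $R$ is an abelian subgroup of largest order. Put
\[
 N=[G:Z(G)],\qquad K=[G:R],\qquad \kappa=\log K,\qquad
 \mu(S)=|S|/|G|\quad(S\subseteq G).
\]
Thus $K\le n$. The letter $W$ denotes a real number with
$W\ge\max\{n/K,4\}$. Since $C_G(R)=R$, every subgroup $B\ge R$
satisfies $Z(G)\le Z(B)=C_G(B)\le R$, and
\begin{equation}\label{eq:factor}
 N=K\,[R:Z(B)]\,[Z(B):Z(G)].
\end{equation}

We enlarge $B$ by one abelian subgroup at a time. The maximality of
$|R|$ controls the loss in the centre, by a product argument of the
kind used in \cite{ChermakDelgado1989}.

\begin{lemma}[One step]\label{lem:step}
Let $B\ge R$, let $A$ be an abelian subgroup, and put
$B^+=\langle B,A\rangle$ and $r=[B^+:B]$. Then
\[
 [Z(B):Z(B^+)]\le\frac{r}{K\mu(A)},
 \qquad\text{and}\qquad
 [Z(B):Z(B^+)]\le\frac{r-1}{K\mu(A\setminus B)}\quad\text{if }A\not\le B.
\]
\end{lemma}
\begin{proof}
The subgroup $Z(B)(A\cap B)$ is abelian, and $Z(B)\cap A\le Z(B^+)$.
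Hence
\[
 [Z(B):Z(B^+)]\le[Z(B):Z(B)\cap A]
 =\frac{|Z(B)(A\cap B)|}{|A\cap B|}\le\frac{|R|}{|A\cap B|}.
\]
Now use $|A|\le r|A\cap B|$ and $|A\setminus B|\le(r-1)|A\cap B|$.
\end{proof}

\begin{lemma}[Completing the descent]\label{lem:descent}
If $B\ge R$ and $x=\log[G:B]$, then
\[
 [Z(B):Z(G)]\le\min\{4W^x,\ 16W^{\lfloor x\rfloor}\}.
\]
\end{lemma}
\begin{proof}
Start with $B_0=B$. While $B_{i-1}\ne G$, some member $A$ of a smallest
abelian cover has $\mu(A\setminus B_{i-1})\ge(1-\mu(B_{i-1}))/n$. Set
$B_i=\langle B_{i-1},A\rangle$ and $r_i=[B_i:B_{i-1}]\ge2$. The chain
reaches $G$ after $s\le\lfloor x\rfloor$ steps, and
$\mu(B_{s-i})\le2^{-i}$. Lemma~\ref{lem:step} and the inequality
$r-1\le r^2/4$ give
\[
 [Z(B):Z(G)]\le\prod_{i=1}^s\frac{W(r_i-1)}{1-\mu(B_{i-1})}
 \le4W^s4^{x-s}\le4W^{\lfloor x\rfloor}4^{x-\lfloor x\rfloor}.
\]
Both bounds follow, since $W\ge4$.
\end{proof}

Taking $B=R$, we obtain
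\begin{equation}\label{eq:basic}
 N\le4KW^{\kappa},\qquad N\le16KW^{\lfloor\kappa\rfloor}.
\end{equation}

\section{Reduction to a binary profile}\label{sec:binary}

We now consider groups for which no step of the descent can be saved.
In this section $k=\lfloor\kappa\rfloor$, and we assume
\begin{equation}\label{eq:tight}
 k\ge30,\qquad N\ge W^k,\qquad N>2^{14}KW^{k-1}.
\end{equation}
We also fix a family $\mathcal A$ of $\nu\le n$ abelian subgroups whose
union contains $G\setminus R$.

\begin{proposition}[Reduction to a profile]\label{prop:binary}
Under these assumptions, $R$ is normal and $G/R\cong\F_2^k$. Moreover,
there is a profile $\w$ of length $k$ for which one of the following
holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sigma(\w)<\nu$ and $N\le2^{|\w|}$.
\item $\sigma(\w)=\nu$ and $N=2^{|\w|}$; and if $\eps(\w)=1$, then
$R=C_G(z)$ for some $z\in R$.
\end{enumerate}
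\end{proposition}

We first identify the quotient. We then count the subgroups needed to
cover its nonzero cosets, treating the odd part of $R$ separately.

\subsection{The binary quotient}

\begin{lemma}[No shortcuts]\label{lem:shortcut}
If $j\in\{1,2\}$, $B\ge R$ and $r=[B:R]\ge2^{j+1}$, then
$[R:Z(B)]>64rW^j$.
\end{lemma}
\begin{proof}
Put $x=\kappa-\log r$. Then $\lfloor x\rfloor=k-j-1-d$ for an integer
$d\ge0$, and $\log r<j+2+d\le4+d$. If the conclusion failed,
\eqref{eq:factor} and Lemma~\ref{lem:descent} would give
\[
 N\le K\cdot2^{10+d}W^j\cdot16W^{k-j-1-d}\le2^{14}KW^{k-1},
\]
contrary to \eqref{eq:tight}.
\end{proof}

Call $A\in\mathcal A$ \emph{large} if $\mu(A)\ge1/(8n)$. The other
members together cover less than one eighth of $G$. If $B$ is generated
by $R$ and $j$ large members, repeated use of Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:large}
 [R:Z(B)]\le[B:R]\,(8W)^j.
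\end{equation}

\begin{lemma}[Normality]\label{lem:normal}
The subgroup $R$ is normal, and $G/R$ is an elementary abelian
$2$-group.
\end{lemma}
\begin{proof}
By \eqref{eq:large} and Lemma~\ref{lem:shortcut}, large members
$A_1,A_2$ satisfy
\[
 [\langle R,A_i\rangle:R]\le3,\qquad [\langle R,A_1,A_2\rangle:R]\le7.
\]
Suppose that $B_1=\langle R,A_1\rangle$ and $B_2=\langle R,A_2\rangle$
are distinct and both contain $R$ with index three. Then $R$ has index
six in $H=\langle B_1,B_2\rangle$. Both $B_i$ have index two in $H$, so
$B_1\cap B_2$ has index four and contains $R$, which is impossible.

Thus at most one subgroup $\langle R,A\rangle$ with $A$ large contains
$R$ with index three. Outside a set of measure less than
$1/8+3/K<1/4$, every $x\in G$ lies in a subgroup containing $R$ with
index at most two. Such an $x$ normalizes $R$ and has $x^2\in R$. Hence
$R$ is normal, and more than three quarters of the elements of $G/R$
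have square one.

If $u$ is one of these elements, then $v^2=(uv)^2=1$ for more than half
of all $v\in G/R$. These $v$ commute with $u$, so $u$ is central. The
elements $u$ generate $G/R$, which proves the lemma.
\end{proof}

In particular $\kappa=k$. Write $U=G/R$ additively; it acts on $R$ by
conjugation. For a subspace $X\le U$ put $f(X)=[R:C_R(X)]$, and write
$f(u)$ for $f(\langle u\rangle)$. Note that $C_R(X)$ is the centre of
the preimage of $X$ in $G$. Thus $N=2^kf(U)$, and
Lemma~\ref{lem:shortcut} gives
\begin{equation}\label{eq:planes}
 f(X)>64|X|W\qquad(\dim X\ge2).
\end{equation}
If a nonzero coset $u$ meets a large member $A$, then
$\langle R,A\rangle/R$ has order at most three and so equals
$\langle u\rangle$. By \eqref{eq:large}, $f(u)\le16W$. Consequently
\begin{equation}\label{eq:E}
 E=\{u\in U:f(u)\le16W\}\quad\text{satisfies}\quad|E|>\tfrac78|U|.
\end{equation}

\subsection{Covering the cosets}

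A single coset $u$ requires exactly $f(u)$ abelian subgroups. This is
the coset calculation of \cite[Lemma~3.2]{LecomteEventual} and
\cite[Lemma~2.1]{LecomteCovers}, where the costs of the cosets are
added to bound $a(G)$ from above. By \eqref{eq:planes}, truncated costs
can also be added to give a lower bound.

\begin{lemma}[Weighted coset count]\label{lem:weights}
If $0\le y(u)\le\min\{f(u),64W\}$ for every nonzero $u\in U$, then
$\sum_{u\ne0}y(u)\le\nu$.
\end{lemma}
\begin{proof}
Let $X_A$ be the image of $A\in\mathcal A$ in $U$. Since
$A\cap R\le C_R(X_A)$, the subgroup $A$ covers at most a proportion
$1/f(X_A)$ of each coset that it meets. Hence
$\sum_{A:\,u\in X_A}1/f(X_A)\ge1$ for $u\ne0$, and
\[
 \sum_{u\ne0}y(u)\le
 \sum_{A\in\mathcal A}\frac1{f(X_A)}\sum_{0\ne u\in X_A}y(u).
\]
Each term of the outer sum is at most one. For $\dim X_A=1$ this
follows from $y\le f$, and for $\dim X_A\ge2$ from \eqref{eq:planes}.
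\end{proof}

Write $R=R_2\times R_o$, with $R_2$ a $2$-group and $R_o$ of odd order,
and factor $f=f_2f_o$ accordingly. Put $Q=f_o(U)$. The group $R_o$ is
the direct product of its eigenspaces $R_\chi$, for
$\chi\in\Hom(U,\{\pm1\})$, so
\begin{equation}\label{eq:eigen}
 f_o(u)=\prod_{\chi(u)=-1}|R_\chi|,\qquad
 Q=\prod_{\chi\ne1}|R_\chi|.
\end{equation}

\begin{lemma}[The odd part]\label{lem:odd}
We have $Q\le2^{25}$.
\end{lemma}
\begin{proof}
By \eqref{eq:eigen}, the function $\log f_o$ on $U$ is at most $\log Q$
and has mean $\frac12\log Q$. Hence $f_o(u)\ge Q^{1/4}$ on at least one
third of $U$. By \eqref{eq:E}, the inequality
$f_2(u)\le16WQ^{-1/4}$ then holds on a set of density greater than
$5/24$. This set spans a subspace of codimension at most two. Choose
$k-2$ independent vectors from it, and extend them to a basis of $U$
using vectors of $E$. The index $f_2(U)$ is at most the product of the
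values of $f_2$ on this basis, so
\[
 W^k\le N=2^kQf_2(U)\le2^kQ\,(16W)^kQ^{-(k-2)/4}.
\]
Therefore $\log Q\le20k/(k-6)\le25$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]
The first assertion is Lemma~\ref{lem:normal}. Starting from $U_0=0$,
choose $u_i\notin U_{i-1}$ with $f_2(u_i)=2^{w_i}$ as small as possible,
and put $U_i=U_{i-1}+\langle u_i\rangle$. Then $\w=(w_1,\ldots,w_k)$ is
a profile, and $N\le Q\,2^{|\w|}$. Since $E$ spans $U$, we have
$2^{w_k}\le16W$. Define $y(0)=0$, and $y(u)=2^{w_i}$ for
$u\in U_i\setminus U_{i-1}$. Then
\[
 y(u)\le\min\{f_2(u),16W\},\qquad \sum_uy(u)=\sigma(\w).
\]
In particular $\sigma(\w)\le\nu$, by Lemma~\ref{lem:weights}.

\emph{A nontrivial odd part.}
Suppose $Q>1$, and choose $\chi\ne1$ with $R_\chi\ne1$. By
\eqref{eq:eigen}, $f_o(u)\ge2-\chi(u)$, so Lemma~\ref{lem:weights}
applies to the weights $(2-\chi(u))y(u)$. The function $y$ is a
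nonnegative combination of the indicators of the sets
$U\setminus U_{i-1}$, and
\[
 \sum_{u\notin U_{i-1}}\chi(u)=-\sum_{u\in U_{i-1}}\chi(u)\le0.
\]
Hence $\sum\chi(u)y(u)\le0$ and $2\sigma(\w)\le\nu$. The profile
$\w'=(w_1,w_2+1,\ldots,w_k+1)$ has $\sigma(\w')<\nu$. By
Lemma~\ref{lem:odd}, it also satisfies
$2^{|\w'|}=2^{k-1}2^{|\w|}\ge N$. This gives (a).

\emph{A strict inequality.}
Now let $Q=1$, so that $N$ is a power of two and $f=f_2$. If
$\sigma(\w)<\nu$, then (a) holds. Also $w_1\ge1$, because $C_G(R)=R$.
Thus, if $N<2^{|\w|}$, decreasing $w_1$ by one gives (a).

\emph{The equality case.}
It remains to consider $\sigma(\w)=\nu$ and $N=2^{|\w|}$. Each index
$[C_R(U_{i-1}):C_R(U_i)]$ is at most $2^{w_i}$, and their product is
$N/2^k$. Hence each equals $2^{w_i}$. Suppose that $\eps(\w)=1$. We show
by induction on $i$ that some $z\in R$ is fixed by no nonzero vector of
$U_i$; the case $i=0$ is trivial.

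If $z$ has this property for $U_{i-1}$, so does every element of
$zC_R(U_{i-1})$. For $u\in U_i\setminus U_{i-1}$, the elements of this
coset fixed by $u$ form either the empty set or a coset of $C_R(U_i)$.
There are $2^{i-1}<2^{w_i}$ such vectors $u$, so some element is fixed
by none of them. For $i=k$ we obtain $C_G(z)=R$, which proves (b).
\end{proof}

\section{Groups with few centralizers}\label{sec:centralizers}

In this section $n$ is large, $\cent(G)\le n$, and $m$ is the least
positive integer such that
\begin{equation}\label{eq:m}
 2n<2^{\lfloor(m+1)^2/4\rfloor}.
\end{equation}
Thus $m=2\sqrt L+O(1)$ and $m^2\le4L+5$. All implied constants are
absolute.

\begin{proposition}[The centralizer bound]\label{prop:centralizers}
For all sufficiently large $n$, we have $\log N\le m(L-m)+3m+2$. If
\begin{equation}\label{eq:margin}
 \log N>m(L-m)+15,
\end{equation}
then some profile $\w$ of length $m$ satisfies $N\le2^{|\w|}$ and
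$\sigma(\w)+g_m\le n$.
\end{proposition}

The first half of the descent is performed at random. Because there are
few centralizers, those containing the random elements have small index,
and this shortens the second half. Put
\[
 j=\lceil m/2\rceil,\qquad h=\lfloor m/2\rfloor,\qquad
 W=\max\{n/K,\,2^{j+3}\}.
\]
Then $j+h=m$, and \eqref{eq:m} reads $2n<2^{j(h+1)}$. For $B\ge R$, let
$\mathcal C(B)$ be the set of element centralizers containing $B$.
Every $z\in Z(B)$ lies in the centre of $C_G(z)\in\mathcal C(B)$, and
conversely $Z(C)\le C_G(B)=Z(B)$ for $C\ge B$. Hence
\begin{equation}\label{eq:union}
 Z(B)=\bigcup_{C\in\mathcal C(B)}Z(C).
\end{equation}

\subsection{Random descent}

\begin{lemma}[Sampling]\label{lem:sampling}
There is a subgroup $B\ge R$ such that
\begin{equation}\label{eq:sampling}
 [R:Z(B)]\le4^{1-j}[B:R]^2W^j,\qquad
 \sum_{C\in\mathcal C(B)}[G:C]^j\le2n.
\end{equation}
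\end{lemma}
\begin{proof}
For $x\in G$ put $A_x=Z(C_G(x))$. There are at most $n$ such subgroups,
and $x\in A_x$. Choose $x_1,\ldots,x_j$ independently and uniformly in
$G$. Let $B_0=R$. If $x_i\in B_{i-1}$, put $B_i=B_{i-1}$; otherwise put
$B_i=\langle B_{i-1},A_{x_i}\rangle$. Set $B=B_j$ and
\[
 \eta_i=\frac{4\,[Z(B_{i-1}):Z(B_i)]}{[B_i:B_{i-1}]^2},\qquad
 \eta=\prod_{i=1}^j\eta_i=\frac{4^j[R:Z(B)]}{[B:R]^2}.
\]
If $x_i\in B_{i-1}$, then $\eta_i=4$. Otherwise Lemma~\ref{lem:step}
gives $\eta_i\le1/(K\mu(A_{x_i}\setminus B_{i-1}))$. Given the earlier
choices, the probability that $x_i\notin B_{i-1}$ and $A_{x_i}=A$ is at
most $\mu(A\setminus B_{i-1})$. The conditional mean of $\eta_i$ is
therefore at most $4+n/K$. Since $W\ge8j$,
\[
 \mathbb E\,\eta\le(W+4)^j\le2W^j.
\]
Let $S$ be the sum in \eqref{eq:sampling}. As $B$ contains every $x_i$,
a fixed subgroup $C$ contains $B$ with probability at most $[G:C]^{-j}$.
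Thus $\mathbb E\,S\le n$. Some outcome has $\eta/(2W^j)+S/n\le2$, and it
satisfies both inequalities.
\end{proof}

Fix such a subgroup $B$, and call $\lfloor\log[G:C]\rfloor$ the
\emph{level} of $C\in\mathcal C(B)$. By \eqref{eq:sampling}, fewer than
$2^{j(h+1-i)}$ members have level $i$. In particular no level exceeds
$h$. Lemma~\ref{lem:descent} and $W\ge2^{j+3}$ give, for $0\le t\le h$,
\begin{equation}\label{eq:levels}
 \sum_{C\text{ of level}\,\le t}[Z(C):Z(G)]
 \le16\sum_{i=0}^t2^{j(h+1-i)}W^i\le2^{j(h+1-t)+5}\,W^t.
\end{equation}
Take $t=h$, and combine this with \eqref{eq:factor}, \eqref{eq:union},
\eqref{eq:sampling} and $[B:R]\le K$. For $j\ge7$ we obtain
\begin{equation}\label{eq:short}
 N\le2^{7-j}K^3W^m\le K^3W^m.
\end{equation}

\subsection{The near-extremal case}

\begin{lemma}[Length of the descent]\label{lem:length}
If $n$ is sufficiently large and \eqref{eq:margin} holds, then
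\[
 \lfloor\kappa\rfloor=m,\qquad N\ge W^m,\qquad \log W=m^2/4+O(m).
\]
\end{lemma}
\begin{proof}
\emph{A first estimate.}
If $W=2^{j+3}$, then \eqref{eq:short} gives $\log N=O(L)$, contrary to
\eqref{eq:margin}. Hence $\log W=L-\kappa$. Now \eqref{eq:margin} and
\eqref{eq:short} imply $(m-3)\kappa\le m^2$, so $\kappa\le m+4$. If
$\kappa<m$, the second bound in \eqref{eq:basic} gives
\[
 \log N\le4+m+(m-1)(L-m+1)=m(L-m)-L+3m+3,
\]
again a contradiction. Thus $m\le\kappa\le m+4$. This proves the last
two assertions. In particular $W$ exceeds any quantity of the form
$2^{O(m)}$.

\emph{The random steps.}
By \eqref{eq:factor} and \eqref{eq:sampling},
\begin{equation}\label{eq:big-centre}
 [Z(B):Z(G)]\ge W^h/K^3=2^{-O(m)}W^h.
\end{equation}
On the other hand, Lemma~\ref{lem:descent} gives
\begin{equation}\label{eq:small-centre}
 [Z(H):Z(G)]\le16W^{h-1}\qquad(R\le H,\ [G:H]<2^h).
\end{equation}
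Therefore $[G:B]\ge2^h$. It follows that $[B:R]\le2^{j+4}$, and then
$[R:Z(B)]\le2^{10}W^j$.

\emph{A single dominant centralizer.}
Call $C\in\mathcal C(B)$ \emph{dominant} if it has level $h$ and
$[Z(B):Z(C)]\le2^{j+2}$. By \eqref{eq:levels} and
\eqref{eq:big-centre}, the centres of the members of level below $h$
cover less than a quarter of $Z(B)$. There are fewer than $2^j$ members
of level $h$, so the centres of the nondominant ones also cover less
than a quarter. By \eqref{eq:union}, the centres of the dominant members
cover more than half of $Z(B)$.

Suppose that $C_1\ne C_2$ are dominant. Then $H=\langle C_1,C_2\rangle$
properly contains one of them, so $[G:H]<2^h$. But
$Z(H)=Z(C_1)\cap Z(C_2)$ has index at most $2^{2j+4}$ in $Z(B)$, which
contradicts \eqref{eq:big-centre} and \eqref{eq:small-centre}. Hence
there is exactly one dominant $C$, and $Z(C)=Z(B)$.

Lemma~\ref{lem:descent} now gives $[Z(B):Z(G)]\le16W^h$, so
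$N\le2^{14}KW^m$. If $\kappa\ge m+1$, this yields
\[
 \log N\le14+\kappa+m(L-\kappa)\le m(L-m)+15,
\]
contrary to \eqref{eq:margin}.
\end{proof}

Under \eqref{eq:margin}, the assumptions \eqref{eq:tight} therefore hold
with $k=m$. We apply Section~\ref{sec:binary} to the family
\begin{equation}\label{eq:family}
 \mathcal A=\{Z(C_G(x)):x\in G\setminus R\},
\end{equation}
and keep the notation $U$, $f$ and $E$. Thus $U\cong\F_2^m$.

\begin{lemma}[Every subspace is a stabilizer]\label{lem:stabilizers}
If $n$ is sufficiently large and \eqref{eq:margin} holds, then every
subspace of $U$ equals $C_G(z)/R$ for some $z\in R$.
\end{lemma}
\begin{proof}
For $X\le U$ of dimension $d$, put
$\gamma(X)=[C_R(X):Z(G)]=N/(2^mf(X))$. We claim that
\begin{equation}\label{eq:gamma}
 2^{-10m-2}\,W^{m-d}\le\gamma(X)\le4W^{m-d}.
\end{equation}
The upper bound is Lemma~\ref{lem:descent}. If $X$ is spanned by vectors
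of $E$, then $f(X)\le(16W)^d$, and $N\ge W^m$ gives the stronger lower
bound $\gamma(X)\ge2^{-5m}W^{m-d}$.

Suppose that $X$ is not spanned by vectors of $E$. Call a coset $v+X$
\emph{good} if more than half of it lies in $E$. In that case the
pairwise sums of its elements in $E$ exhaust $X$, so
$X+\langle v\rangle$ is spanned by vectors of $E$. In particular $X$
itself is not good. By \eqref{eq:E}, fewer than a quarter of the cosets
fail to be good. Hence there are distinct good cosets $v_1+X$ and
$v_2+X$. Put $X_i=X+\langle v_i\rangle$, so that
$\dim(X_1+X_2)=d+2$. The subgroups $C_R(X_1)$ and $C_R(X_2)$ of $C_R(X)$
intersect in $C_R(X_1+X_2)$. Therefore
\[
 \gamma(X)\ge\frac{\gamma(X_1)\gamma(X_2)}{\gamma(X_1+X_2)}
 \ge\frac{2^{-10m}W^{2(m-d-1)}}{4W^{m-d-2}},
\]
which proves \eqref{eq:gamma}.

For each $u\notin X$, it follows that $C_R(X+\langle u\rangle)$ has
index at least $2^{-10m-4}W>2^m$ in $C_R(X)$. There are fewer than $2^m$
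such vectors, so some $z\in C_R(X)$ is fixed by none of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:centralizers}]
If $W=2^{j+3}$, then $\log N=O(L)$ by \eqref{eq:short}, and the first
assertion holds. Otherwise \eqref{eq:basic} and \eqref{eq:short} give
\[
 \log N\le2+3\kappa+\min\{\kappa,m\}(L-\kappa).
\]
Since $3\le m\le L/2$, the right-hand side is largest at $\kappa=m$.
This proves the first assertion.

Assume \eqref{eq:margin}. Proposition~\ref{prop:binary}, applied to the
family \eqref{eq:family}, gives a profile of length $m$ with
$N\le2^{|\w|}$ and $\sigma(\w)\le|\mathcal A|$. The elements outside $R$
have at least $|\mathcal A|$ distinct centralizers, and none of these
contains $R$. Lemma~\ref{lem:stabilizers} supplies $g_m$ centralizers
that do contain $R$. Hence $\sigma(\w)+g_m\le n$.
\end{proof}

\section{Proof of the main theorems and open questions}\label{sec:completion}

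\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Lemma~\ref{lem:model} gives $b(n)\ge2^{F(n)}$. Let $a(G)\le n$, and take
$W=\max\{n/K,4\}$. By \eqref{eq:basic},
\begin{equation}\label{eq:two-cases}
 \log N\le
 \begin{cases}
 2+3L,&W=4,\\
 2+\kappa(L+1-\kappa),&W=n/K.
 \end{cases}
\end{equation}
For $L\ge10$ both expressions are at most $2+(L+1)^2/4$, which proves
the last bound of the theorem.

Now let $L\ge2^{20}$, and suppose that $N\ge2^{F(n)}$.
Lemma~\ref{lem:profile}, with $x=n$ and length $\lfloor L/2\rfloor$,
gives
\[
 \log N\ge F(n)\ge L^2/4+\log\lfloor L/2\rfloor-3>L^2/4+15.
\]
By \eqref{eq:two-cases}, $W=n/K$ and $\kappa\ge30$. With
$k=\lfloor\kappa\rfloor$ we have
\[
 \log W^k\le\kappa(L-\kappa)\le L^2/4,\qquad
 \log(KW^{k-1})\le1+(\kappa-1)(L+1-\kappa)\le1+L^2/4.
\]
Thus \eqref{eq:tight} holds. Fix a cover of $G$ by at most $n$ abelian
subgroups, and apply Proposition~\ref{prop:binary} to the $\nu$ members
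not contained in $R$. In case (a), and in case (b) with $\eps(\w)=0$, we
have $\sigma(\w)+\eps(\w)\le\nu\le n$. In the remaining case
$R=C_G(z)$, so any member of the cover containing $z$ lies in $R$. Then
$\nu\le n-1$, and again $\sigma(\w)+\eps(\w)\le n$. Hence
$N\le2^{|\w|}\le2^{F(n)}$. This proves \eqref{eq:main}, and $R$ is the
required abelian normal subgroup.

Finally, if $\w$ has length $k\ge2$ and $\sigma(\w)\le2^\ell$, then
$w_k\le\ell-k$, so $|\w|\le k(\ell+1-k)$. The constant profile with
entries $\ell-k$ attains this value and has $\sigma(\w)<2^\ell$.
Maximizing over $k$ gives $F(2^\ell)=\lfloor(\ell+1)^2/4\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centralizers}]
Proposition~\ref{prop:centralizers} and $m^2\le4L+5$ give
$\log c(n)\le2L^{3/2}-4L+O(\sqrt L)$. For the lower bound, take
$k=\lfloor2\sqrt{L-4}\rfloor$. Then $g_k\le n/2$ by \eqref{eq:galois}.
Lemmas~\ref{lem:model} and~\ref{lem:profile}, with $x=n/2$, give
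\[
 \log c(n)\ge k(L-1-k)\ge2L^{3/2}-5L-O(\sqrt L).
\]
This proves \eqref{eq:growth}.

Suppose that \eqref{eq:range} holds. Then $m$ is the integer defined by
\eqref{eq:m}. Let $F^*(n)$ be the maximum in \eqref{eq:cent-exact}, so
that $\log c(n)\ge F^*(n)$ by Lemma~\ref{lem:model}. By
\eqref{eq:galois}, $n-g_m\ge n(1-8/m)$, and hence
$\log(n-g_m)\ge L-16/m$ for $m\ge16$. Lemma~\ref{lem:profile} gives
\[
 F^*(n)\ge m(L-m)+\log m-18.
\]
For large $m$, a group with $\cent(G)\le n$ and $\log N\ge F^*(n)$
therefore satisfies \eqref{eq:margin}.
Proposition~\ref{prop:centralizers} then gives $\log N\le F^*(n)$, which
proves \eqref{eq:cent-exact}.

These estimates also show that $\log c(n)=m(L-m)+O(m)$ throughout
\eqref{eq:range}. At the lower end of this range $m=2\sqrt L-o(1)$, and
at the upper end $m=2\sqrt L-1+o(1)$. So both constants in
\eqref{eq:growth} are best possible.
\end{proof}

\subsection*{Open questions}

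Some restriction on $n$ is needed in \eqref{eq:main}. For example, the
Heisenberg group of order $27$ is a union of four abelian subgroups and
has centre of index nine, whereas $2^{F(4)}=4$.

\paragraph{Question 1 (The threshold).}
What is the least $n_0$ such that \eqref{eq:main} holds for all
$n\ge n_0$? Our proof gives $\log n_0\le2^{20}$, which is presumably far
from the truth.

\paragraph{Question 2 (The remaining centralizer ranges).}
Is $\log c(n)$, for every large $n$, the maximum of $|\w|$ over all
profiles of any length $k$ with $\sigma(\w)+g_k\le n$? By
Theorem~\ref{thm:centralizers}, only the values
$2^{m^2/4-2}<n<m\,2^{m^2/4}$ are in doubt.

\begin{thebibliography}{99}

\bibitem{Baishya2021}
S.~J. Baishya, \emph{Characterizations of some groups in terms of
centralizers}, arXiv:2109.10530 (2021).

\bibitem{BelcastroSherman1994}
S.~M. Belcastro and G.~J. Sherman, \emph{Counting centralizers in finite
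groups}, Math. Mag. \textbf{67} (1994), 366--374.

\bibitem{ChermakDelgado1989}
A.~Chermak and A.~Delgado, \emph{A measuring argument for finite
groups}, Proc. Amer. Math. Soc. \textbf{107} (1989), 907--914.

\bibitem{FLM1978}
V.~Faber, R.~Laver and R.~McKenzie, \emph{Coverings of groups by abelian
subgroups}, Canad. J. Math. \textbf{30} (1978), 933--945.

\bibitem{Hall1940}
P.~Hall, \emph{The classification of prime-power groups}, J. Reine
Angew. Math. \textbf{182} (1940), 130--141.

\bibitem{LecomteEventual}
G.~Lecomte, \emph{Eventual exactness and rigidity for abelian covers of
groups}, arXiv:2610.22388 (2026).

\bibitem{LecomteIndex}
G.~Lecomte, \emph{The exact central-index profile of groups with bounded
noncommutativity}, arXiv:2611.00943 (2026).

\bibitem{LecomteCovers}
G.~Lecomte, \emph{Abelian covers and the index of the centre in a
group}, arXiv:2611.15068 (2026).

\bibitem{Neumann1954}
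B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London
Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{PodoskiSzegedy2002}
K.~Podoski and B.~Szegedy, \emph{Bounds in groups with finite abelian
coverings or with finite derived groups}, J. Group Theory \textbf{5}
(2002), 443--452.

\bibitem{Pyber1987}
L.~Pyber, \emph{The number of pairwise non-commuting elements and the
index of the centre in a finite group}, J. London Math. Soc. (2)
\textbf{35} (1987), 287--295.

\bibitem{Tomkinson1987}
M.~J. Tomkinson, \emph{Groups covered by finitely many cosets or
subgroups}, Comm. Algebra \textbf{15} (1987), 845--859.

\bibitem{Zarrin2014}
M.~Zarrin, \emph{On non-commuting sets and centralizers in infinite
group}, arXiv:1412.4349 (2014).

\end{thebibliography}
\end{document}
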